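\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\title{A 1.72-Approximation for Unit Disk Graph Coloring}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{unit disk graphs, unit square graphs, graph coloring, LP rounding, feedback arc sets}
\hideLIPIcs

\newcommand{\chif}{\chi_f}
\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Da Fonseca and Dutta recently lowered the approximation ratio for coloring unit disk graphs from $3$ to $2.0483$.
We lower it to $12/7<1.72$, and to $1.64$ asymptotically.
We also color every unit disk graph with $2.155\,\omega+O(1)$ colors, which improves the constant in the bound $\chi\le3\omega-2$ from 1991.
The algorithms are randomized, take the points as input, and run in expected polynomial time.
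They group the independent sets of a fractional coloring into long sequences of nearly identical sets and recombine the sets of each sequence.
The obstacles to recombination are directed cycles in a planar digraph, which we remove with the Lucchesi--Younger theorem or handle with a matching.
For unit square graphs the asymptotic ratio drops from $1.68$ to $1.29$.
Finally, we show that $\chi/\chif$ does not tend to $1$ on unit disk graphs, which answers a question of da Fonseca and Dutta.
\end{abstract}

\section{Introduction}

The \emph{unit disk graph} of a set $P$ of $n$ points in the plane joins two points when their Euclidean distance is at most $1$.
Using the $L_\infty$ distance instead gives the \emph{unit square graph} of $P$.
We write $\omega$ for the clique number and $\chi$ for the chromatic number.
A \emph{fractional coloring} gives nonnegative weights to the independent sets so that each vertex is covered with weight exactly $1$.
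Its \emph{value} is the sum of the weights, and the least value is the \emph{fractional chromatic number} $\chif$.
Always $\omega\le\chif\le\chi$.
We say that a coloring is found \emph{efficiently} if a randomized algorithm that receives the points always outputs it and runs in expected polynomial time on the real RAM.

Since $3$-colorability is NP-complete in both classes~\cite{ClarkCJ90,CaoduroS24}, approximating $\chi$ within any ratio below $4/3$ is NP-hard.

\subparagraph*{The factors 3 and 2.05.}
The neighbors of a point $v$ that precede it in lexicographic order lie in three $60^\circ$ sectors at $v$, and each sector induces a clique.
So the \emph{sweep}, which colors greedily in this order, needs at most $3\omega-2$ colors~\cite{Peeters91}.
The resulting ratio $3$ stood until da Fonseca and Dutta~\cite{FonsecaD26} obtained $2.0483$, the best ratio we know of.
They sample color classes from a fractional coloring and leave the uncovered points to the sweep.
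This costs about $(1+\ln3)\chif$ colors, a few of which they save by reuse.

As far as we know, $3\omega-2$ has remained the best bound in terms of $\omega$, and lowering its constant is an old problem~\cite{GrafSW98,Bruhn13,EsperetJdM23,FonsecaD26}.
The ratio $\chi/\omega$ can approach $3/2$ for large $\omega$~\cite{MalesinskaPW98}, and Gerke and McDiarmid~\cite{GerkeM01} proved the fractional bound $\chif\le(1+2/\sqrt3)\,\omega<2.155\,\omega$.

\subparagraph*{Our results.}
We bring the approximation ratio below $2$.

\begin{theorem}\label{thm:main}
Every unit disk graph can be colored efficiently with at most
$\min\{\tfrac{12}{7}\chi,\ \tfrac13(5\chi+1)\}$ colors.
\end{theorem}

The ratio $12/7$ is needed only when $\chi=7$.
For large $\chi$ we do better, even against $\chif$.

\begin{theorem}\label{thm:frac}
For some constant $K$, every unit disk graph can be colored efficiently with at most $1.64\,\chif+K$ colors.
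\end{theorem}

The same rounding makes the bound of Gerke and McDiarmid integral.

\begin{theorem}\label{thm:clique}
For each $\varepsilon>0$ there is a constant $K_\varepsilon$ such that every unit disk graph can be colored efficiently with at most $(1+2/\sqrt3+\varepsilon)\,\omega+K_\varepsilon$ colors.
In particular $\chi\le2.155\,\omega+O(1)$.
\end{theorem}

The additive constants come from Ramsey's theorem and are enormous, as are the running times.
We do not reach the lower bound $4/3$, and the optimal ratio remains open.

\subparagraph*{Other classes.}
For unit squares the previous bounds are $1.6796\,\chi$ and $1.6796\,\chif+O(1)$~\cite{FonsecaD26}.
Our asymptotic ratio lies below the hardness threshold $4/3$ for the absolute one.

\begin{theorem}\label{thm:squares}
For some constant $K$, every unit square graph can be colored efficiently with at most $1.29\,\chif+K$ colors, and also with at most $\lceil3\chi/2\rceil$ colors.
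\end{theorem}

\subparagraph*{Fractional versus integral chromatic number.}
Da Fonseca and Dutta ask whether $\chi-\chif$ can exceed $1$, and whether $(1+\varepsilon)\chif+K_\varepsilon$ colors always suffice.
For disks the gap can be linear, so the constant in \cref{thm:frac} cannot be brought down to $1+\varepsilon$.

\begin{theorem}\label{thm:gap}
For every integer $t\ge1$ some unit disk graph has $\omega=\chif=12t$ and $\chi\ge\frac{25}{24}\chif$.
\end{theorem}

\subparagraph*{Technique and related work.}
Like~\cite{FonsecaD26}, we begin with the Round-and-Approx scheme~\cite{BansalCS09}, and we use their idea of localizing it with the Local Lemma.
The difference is in how the uncovered points are colored.
In place of the sweep, we turn the fractional coloring into \emph{templates}, which are color classes whose slots accept any point of a prescribed set.
Templates do not waste room on points that already have a color.

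To build them we shift points along sequences of similar independent sets, as linear grouping does for bin packing~\cite{VegaL81}.
The sequences come from semialgebraic regularity~\cite{FoxPS16} and Ramsey's theorem.
Shifting is obstructed by alternating cycles in a planar bipartite graph, and we destroy them with the Lucchesi--Younger theorem~\cite{LucchesiY78}, which Pachter and Kim~\cite{PachterK98} applied to such cycles in their study of forcing sets.
Some of the shortest cycles are kept, at the price of slots that must be filled by pairs.
Matchings play a similar role in the hypergraph covers of Kahn and Kayll~\cite{KahnK97}, and we combine matchings by cutting alternating paths as in~\cite{AroraFK02,ChekuriVZ11}.

For bounded $\omega$ we use the overlapping slabs of~\cite{FonsecaD26}.
A remark in that paper notes that they give $\frac74\chi$ colors for disks in this case.
We improve the worst case, $\chi=4$, by a list-coloring argument.

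\subparagraph*{Organization.}
\Cref{sec:prelim} gathers tools, and \cref{sec:chains} studies the sequences and their cycles.
\Cref{sec:rounding} presents the rounding and proves \cref{thm:frac,thm:clique}.
\Cref{sec:absolute} proves \cref{thm:main}, \cref{sec:squares} proves \cref{thm:squares}, and \cref{sec:gap} proves \cref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

Unless a class is named, $G$ is the unit disk or unit square graph of $P$, where points may coincide.
We treat each component on its own, so we may assume $P\subseteq[0,n]^2$ and locate points in grids by binary search.

\subparagraph*{Cells and parts.}
Let $\delta>0$ be a sufficiently small constant with $1/\delta$ an integer; the constants hidden in $O(\delta)$ are absolute.
The \emph{cells} are the half-open squares of the grid of side $\delta$.
Each cell induces a clique, and the neighbors of a point lie in $C_\delta=(2/\delta+1)^2$ cells.
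Greedy coloring therefore gives
\begin{equation}\label{eq:greedy}
  \chi(G[U])\le C_\delta\,t\qquad\text{if no cell contains more than $t$ points of $U$.}
\end{equation}

Two disjoint sets of points form a \emph{homogeneous pair} if either all or none of the possible edges between them are present.
The next lemma is a simple case of semialgebraic regularity~\cite{FoxPS16}.

\begin{lemma}[parts]\label{lem:parts}
For fixed $\eta>0$, one can split the points of each cell in polynomial time into $O_{\delta,\eta}(1)$ \emph{parts} with the following property.
If $X$ and $Y$ are the point sets of two distinct cells, then at most $\eta|X||Y|$ pairs of $X\times Y$ lie in non-homogeneous pairs of parts.
\end{lemma}

\begin{proof}
Map each $u\in X$ to $(u,\|u\|_2^2)\in\R^3$.
Adjacency to a point $v\in Y$ is determined by the position of this image relative to at most four planes that depend on $v$.
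A cutting~\cite{Chazelle93} partitions $\R^3$, in polynomial time, into $O(1)$ relatively open simplices, each crossed by at most one eighth of these planes.
For each simplex, at least half of the points of $Y$ are thus adjacent to all or to none of the points of $X$ mapped into it.
This splits $X\times Y$ into $O(1)$ products, of which the homogeneous ones contain at least half of the pairs.
Recurse on the other products to depth $\lceil\log_2(1/\eta)\rceil$.

Do this for every two cells joined by an edge.
The parts of a cell are the classes of the common refinement of all its subsets that occur as factors.
\end{proof}

\subparagraph*{Planarity.}
Scaling $P$ by a factor just below $1$ preserves $G$ and leaves no distance equal to $1$.
So whenever we draw $G$, we may assume general position after an arbitrarily small displacement.

\begin{lemma}[{see~\cite{Breu96}}]\label{lem:planar}
The straight-line drawing of a bipartite induced subgraph of $G$ has no crossings.
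In particular, any $s\ge1$ of its vertices span fewer than $2s$ edges.
\end{lemma}

\begin{proof}
If edges $ab$ and $cd$ cross, the triangle inequality gives $\|a-c\|+\|b-d\|\le2$ and $\|a-d\|+\|b-c\|\le2$.
So one of $ac,bd$ and one of $ad,bc$ are edges, and every such choice creates a triangle.
\end{proof}

The Lucchesi--Younger theorem, in its weighted form for planar digraphs, says that the polyhedron of fractional feedback arc sets is integral.
We use it as follows.

\begin{lemma}[{\cite{LucchesiY78}; see~\cite[Chapter~55]{Schrijver03}}]\label{lem:ly}
Let the arcs of a planar digraph have nonnegative lengths, with every directed cycle of length at least $1$.
Then there is a random set of arcs that always meets all directed cycles and contains each arc with probability at most its length.
\end{lemma}

\subparagraph*{Rounding tools.}
We need three more standard results.

\begin{lemma}[\cite{BeckF81,KarpLRTVV87}]\label{lem:bf}
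Let $Q$ be a rational matrix whose columns have $L_1$ norm at most $t$.
The coordinates of any rational vector $\xi$ can be rounded up or down to integers, in polynomial time, so that each coordinate of $Q\xi$ changes by at most $2t$.
\end{lemma}

\begin{lemma}[\cite{McDiarmid89}]\label{lem:mcd}
If a function of $s$ independent random variables changes by at most $c$ when one variable changes, then it deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(c^2s))$.
\end{lemma}

\begin{lemma}[\cite{MoserT10}]\label{lem:mt}
Consider $s$ events determined by independent random variables.
If each has probability at most $1/(e(d+1))$ and shares variables with at most $d\ge1$ others, then resampling reaches an outcome avoiding all of them in at most $s$ steps in expectation.
\end{lemma}

\section{Chains of Independent Sets}\label{sec:chains}

This section contains the geometric core of the rounding, \cref{lem:good}.
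Fix a partition into parts.
Two non-empty independent sets $I$ and $J$ are \emph{comparable} if they are disjoint, they meet the same cells, and the parts of any $p\in I$ and $p'\in J$ in different cells form a homogeneous pair.
We call the cells that they meet \emph{positions}.
The digraph $D(I,J)$ on the positions has an arc $u\to v$ if $u\ne v$ and the point of $I$ in $u$ is adjacent to the point of $J$ in $v$.

\begin{definition}[chain]
A \emph{chain} is a sequence $I_1,\dots,I_m$ of $m\ge9$ pairwise comparable independent sets such that $D(I_i,I_j)$ is the same digraph $D$ for all $i<j$.
We write $v_i$ for the point of $I_i$ at position $v$.
\end{definition}

A \emph{digon} is a directed cycle of length $2$, and its two positions are \emph{partners}.
A set $S$ of positions is \emph{admissible} if the directed cycles of $D[S]$ are pairwise disjoint digons.
The chain is \emph{$(q,\lambda)$-good} if some random admissible set contains each position with probability at least $q$, and contains both positions of each digon with probability at most $\lambda$.

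For the rest of this section $G$ is a unit disk graph.
Distinct positions are at distance at least $1-O(\delta)$, because $I_1$ is independent, and positions joined by an arc are at distance $1\pm O(\delta)$.

\begin{lemma}\label{lem:digons}
The digons of $D$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $v$ has two partners $u$ and $w$.
Then $u_j$ and $w_j$ are adjacent to $v_i$ exactly when $i\ne j$.
Take the $x$-axis in the direction from $u_1$ to $w_1$.
Since $v$ is at distance $1\pm O(\delta)$ from both, it projects to within $O(\delta)$ of their midpoint.
So for every $j$, the $x$-coordinate of $v_j$ lies between those of $u_j$ and $w_j$.

Write $\{1,2,3\}=\{i,j,k\}$ so that $v_j$ has the middle $y$-coordinate, say $y(v_j)=\theta y(v_i)+(1-\theta)y(v_k)$ with $\theta\in[0,1]$.
The function
\[
  \psi(p)=\|p-v_j\|^2-\theta\|p-v_i\|^2-(1-\theta)\|p-v_k\|^2
\]
is affine and depends only on the $x$-coordinate of $p$.
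It is positive at $u_j$ and at $w_j$, and hence at $v_j$.
But its definition gives $\psi(v_j)\le0$.
\end{proof}

A position $w$ is an \emph{apex} of a digon $\{u,v\}$ if $u\to w\to v$ or $v\to w\to u$.

\begin{lemma}\label{lem:apex}
A digon has at most two apexes, and they are not partners.
A position is an apex of at most two digons, and of at most one if it has a partner.
\end{lemma}

\begin{proof}
An apex of $\{u,v\}$ is within $O(\delta)$ of one of the two points that form an equilateral triangle with $u_1$ and $v_1$.
These points are $\sqrt3\pm O(\delta)$ apart, which proves the first statement.

Now fix $w$, and consider the sets $\{u,v\}$ with $u\to w\to v$ such that either $\{u,v\}$ is a digon or $u=v$ is the partner of $w$.
They are pairwise disjoint by \cref{lem:digons}, and we must show that there are at most two.
The point $u_1$ is adjacent to $w_2$ but not to $w_1$, while $v_2$ is adjacent to $w_1$ but not to $w_2$.
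So the segment $u_1v_2$ crosses the bisector of $w_1$ and $w_2$.
Seen from the midpoint $c$ of $w_1w_2$, each such segment spans an angle of at most $60^\circ+O(\delta)$, and endpoints of different segments are at least $60^\circ-O(\delta)$ apart.
Hence the angles are disjoint, and each contains one of the two rays into which $c$ divides the bisector.
\end{proof}

Destroying all digons would force $q\le1/2$.
We get past $1/2$ by sparing one sixth of them.

\begin{lemma}\label{lem:good}
Every chain of a unit disk graph is $(19/36,\,1/6)$-good.
\end{lemma}

\begin{proof}
Orient the plane bipartite graph $H=G[I_1\cup I_2]$ as follows.
It has a \emph{position arc} $v_2\to v_1$ for each position $v$, and an arc $u_1\to v_2$ for each arc $u\to v$ of $D$.
A digon $\{u,v\}$ gives an induced cycle $u_2u_1v_2v_1$ of $H$.
The region enclosed by this cycle lies within distance $1/2+O(\delta)$ of $u\cup v$, so it contains no other point of $H$ and is a face.

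\emph{Free digons.}
Two distinct digons $Z$ and $Z'$ \emph{conflict} if (a) $D$ has an arc from $Z$ to $Z'$ and an arc from $Z'$ to $Z$, or (b) an apex of $Z$ is the partner of an apex of $Z'$.
Any $d\ge1$ digons correspond to $4d$ points of $H$.
These span fewer than $8d$ edges, of which $4d$ belong to the digons themselves.
So the $d$ digons have fewer than $2d$ conflicts of type (a) among them.
By \cref{lem:apex} each digon is in at most two conflicts of type (b), which adds at most $d$.
Thus every subgraph of the conflict graph has average degree less than $6$, and the digons split into six conflict-free classes, some possibly empty.
Choose one class uniformly at random and call its digons \emph{free}.

\emph{Lengths.}
Call the apexes of free digons \emph{raised}.
By (a), no raised position lies in a free digon.
By (b) and \cref{lem:apex}, no digon has two raised positions.
We assign lengths to positions as follows.
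\begin{itemize}
\item A position without a partner has length $2/3$ if it is raised and $1/3$ otherwise.
\item Both positions of a free digon have length $1/3$.
\item In a non-free digon, one position has length $2/3$ and the other $1/3$, and a raised position always gets $2/3$.
\end{itemize}
In the last case, each of the two positions is raised for at most one of the five classes that avoid the digon.
We can therefore randomize the choice so that, given that the digon is not free, each position gets $2/3$ with probability $1/2$.
A position in a digon then has expected length $\frac16\cdot\frac13+\frac56\cdot\frac12=\frac{17}{36}$.
Any other position has expected length at most $\frac13+\frac26\cdot\frac13<\frac{17}{36}$.

\emph{A planar digraph.}
Give each position arc the length of its position, and give the other arcs of $H$ length $0$.
For each free digon $\{u,v\}$, identify $u_1$ with $v_1$ across its face and delete the arcs $u_1\to v_2$ and $v_1\to u_2$.
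The resulting digraph $H'$ is planar.

We claim that its directed cycles have length at least $1$.
Such a cycle alternates between position arcs and other arcs.
It uses at least two position arcs, and at most one from each free digon.
Three position arcs suffice for the claim, so suppose that it uses exactly two, those of $u$ and $w$.
If neither position is in a free digon, then $\{u,w\}$ is a non-free digon and has total length $1$.
They cannot both be in free digons, by (a).
Finally, let $u$ be in a free digon $\{u,v\}$ and $w$ in none.
Then $w\to u$, and $u\to w$ or $v\to w$.
\Cref{lem:digons} excludes $u\to w$, so $w$ is raised and the length is $1/3+2/3$.

\emph{The admissible set.}
Apply \cref{lem:ly} to $H'$.
The random set contains only position arcs; let $S$ consist of the positions whose arcs it avoids.
Each position lies in $S$ with probability at least $19/36$.
A directed cycle of $D[S]$ other than a free digon would give a closed walk in $H'$ avoiding the random set, obtained by skipping every position that is entered from its partner in a free digon.
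So all cycles of $D[S]$ are free digons.
Hence $S$ is admissible, and it contains a given digon with probability at most $1/6$.
\end{proof}

\section{Asymptotic Approximation via Templates}\label{sec:rounding}

We now turn good chains into colorings.
Fix integers $a,b\ge1$ and let $N=ab$.
A \emph{window} is a rectangle of $a\times b$ cells.
The windows form $N$ tilings of the plane, so every cell lies in $N$ windows.
Two windows have the same \emph{type} if their lower left cells are congruent modulo $a+1/\delta$ horizontally and modulo $b+1/\delta$ vertically.
No edge joins distinct windows of one type, so these can share colors.
The number of types is $\kappa N$, where
\[
  \kappa=\Bigl(1+\frac1{a\delta}\Bigr)\Bigl(1+\frac1{b\delta}\Bigr).
\]

\begin{lemma}[rounding]\label{lem:round}
Fix $\delta,a,b$, a number $\varepsilon\in(0,1)$, and rationals $q,\lambda\in[0,1]$.
Suppose that we are given, for each non-empty window, an explicit fractional coloring of its points of value at most $F$.
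Suppose also that every chain inside a window is $(q,\lambda)$-good, and that either
\begin{enumerate}[(i)]
\item $q>1/2$ and $\lambda\le1/6$, or
\item $q=\lambda=1$ and the given colorings are integral.
\end{enumerate}
Then $G$ can be colored efficiently with at most $\bigl(\kappa(1+\ln(1/q))+\varepsilon\bigr)F+K$ colors, where $K$ depends only on the fixed parameters.
\end{lemma}

By adding weight to the empty set, we make every value equal to $F$.
Each cell has at most $F$ points, so \eqref{eq:greedy} proves the lemma for bounded $F$, and we assume that $F$ is large.
In this section $O(\cdot)$ and $o(\cdot)$ refer to $F\to\infty$ with the parameters fixed, uniformly in $G$.
Let $\beta=\varepsilon/(3C_\delta)$ and $m=\max\{9,\lceil2N/\beta\rceil\}$.

\subsection{Templates}

\begin{lemma}[decomposition]\label{lem:ramsey}
Let the parts come from \cref{lem:parts} with a sufficiently small constant $\eta$, and let $y$ be the fractional coloring of a window.
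In polynomial time one can find weighted chains of length $m$ such that the chains containing any set $I$ have total weight at most $y_I$, and the weight of $y$ left unused on non-empty sets is at most $\beta F$.
If $y$ is integral, all these chains have weight $1$.
\end{lemma}

\begin{proof}
Suppose that the unused weight exceeds $\beta F$.
Then some family of non-empty sets that all meet the same cells has unused weight $\mu\ge\beta F/2^N$.
Draw two sets from this family independently, in proportion to their unused weights.
A given point lies in a drawn set with probability at most $1/\mu$.
The window has at most $NF$ points and at most $N^2\eta F^2$ ordered pairs of points in different cells whose parts are not homogeneous.
So the two sets fail to be comparable with probability at most $(NF+N^2\eta F^2)/\mu^2$.

Let $\rho$ be the Ramsey number for a monochromatic $K_m$ with $2^{N^2}$ colors.
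For small $\eta$ and large $F$ the probability above is less than $1/\rho^2$, so the family has $\rho$ pairwise comparable sets of positive unused weight.
Order them and color each pair $i<j$ with $D(I_i,I_j)$.
This yields a chain of length $m$.

We find such a chain by exhaustive search, give it the least unused weight among its sets, and repeat.
Every step exhausts a set in the support of $y$.
\end{proof}

A \emph{template} is a collection of parts in distinct cells, grouped into \emph{slots} of one or two parts, with no edge between parts of different slots.
A slot $\{A\}$ is filled by a point of $A$, and a slot $\{A,B\}$ by two non-adjacent points, one from each part.
However the slots are filled, the result is independent.

For a weighted family of templates, let $\capa(A)$ be the weight of those that contain the part $A$, and let $d(A,B)$ be the weight of those that have the slot $\{A,B\}$.
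In this section a \emph{matching} is a set of disjoint pairs of \emph{non-adjacent} points.
A \emph{fractional matching} $z$ gives nonnegative weights to such pairs, with total at most $1$ at each point.
We write $z(A,B)$ for the weight of the pairs between $A$ and $B$, and likewise $M(A,B)$ for a matching $M$.

\begin{lemma}[shifting]\label{lem:templates}
For each window one can compute in polynomial time templates of total weight at most $F$ and a fractional matching $z$, both inside the window, such that for its parts
\begin{equation}\label{eq:cap}
  \capa(A)\ge q|A|-\err(A)\qquad\text{and}\qquad d(A,B)\le\lambda\,z(A,B).
\end{equation}
Here the numbers $\err(A)\ge0$ sum to at most $2\beta F$ in each cell.
If the coloring of the window is integral, then $z$ is a matching.
\end{lemma}

\begin{proof}
Consider a chain of weight $w$ from \cref{lem:ramsey}.
The distribution of its admissible set $S$ is found by a linear program of constant size.
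For each $S$, give the strong components of $D[S]$ distinct numbers in $\{1,\dots,N\}$ so that arcs between components go from larger to smaller numbers.
Let $g(v)$ be the number of the component of $v$.
For each $i=1,\dots,m-N$, take the parts of the points $v_{i+g(v)}$, $v\in S$, and form one slot from each component.

This is a template.
Indeed, if $g(u)<g(v)$, then $u\to v$ is not an arc, so $u_{i+g(u)}$ and $v_{i+g(v)}$ are non-adjacent.
By comparability, no edge joins their parts.
Give the template weight $w\Pr[S]$.
Also add $w$ to the $z$-weight of $\{u_j,v_j\}$ for every $j$ and every digon $\{u,v\}$.
Digons are disjoint (by \cref{lem:digons} for disks, and by \cref{lem:girth} below for squares), so $z$ is a fractional matching, and a matching in the integral case.

The weights of the chains sum to at most $F/m$, so the templates weigh at most $F$.
For $N<j\le m-N$, the point $v_j$ contributes $w\Pr[v\in S]\ge qw$ to the capacity of its part.
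Let $\err(A)$ be the weight of the sets meeting $A$ that is unused, or is used among the first $N$ or last $N$ sets of a chain.
The sets meeting $A$ have total weight $|A|$, which gives the first inequality.
In one cell the errors sum to at most $\beta F+2NF/m\le2\beta F$.
Finally, a pair $\{u_j,v_j\}$ that adds $w$ to $z(A,B)$ adds at most $w\Pr[u,v\in S]\le\lambda w$ to $d(A,B)$.
\end{proof}

\subsection{Algorithm}

Apply \cref{lem:templates} to every non-empty window, divide all weights by $N$, and add the results.
From now on $\capa$, $d$, $z$, and $\err$ denote these sums.
As every cell lies in $N$ windows, $z$ is a fractional matching, and \eqref{eq:cap} holds with the same bound on the errors.

\subparagraph*{Sampling.}
In case (i) let $r$ be an integer with $0\le r-F\ln(1/q)/N\le2$, and in case (ii) let $r=0$.
Each window independently draws $r$ sets, choosing $I$ with probability $y_I/F$, and gives each of them a color.
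A point drawn several times keeps one of its colors.
Let $R$ be the set of points that are never drawn, and let $z_R$ be the restriction of $z$ to pairs inside $R$.

\subparagraph*{Filling.}
In each window, merge equal templates, round their weights down, and create that many copies of each, every copy with a new color.
Compute the matching $M$ on $R$ of \cref{lem:matching}.
Fill as many two-part slots as possible with distinct pairs of $M$, and then as many one-part slots as possible with distinct uncolored points of $R$.
Color what remains greedily, again with new colors.

\subsection{Analysis}

\begin{lemma}[concentration]\label{lem:sample}
In case (i), resampling finds in expected polynomial time draws such that, for all parts,
$|A\cap R|\le q|A|+F^{2/3}$ and $z_R(A,B)\ge z(A,B)/4-F^{2/3}$.
\end{lemma}

\begin{proof}
A point lies in $R$ with probability $(1-1/F)^{Nr}\le q$.
For a pair of points, each draw meets the pair with probability at most $2/F$, and these probabilities sum to at most $2Nr/F$.
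So the pair lies in $R$ with probability at least $q^2-o(1)>1/4$.

Each of $|A\cap R|$ and $z_R(A,B)$ depends on at most $2Nr=O(F)$ draws.
Changing one draw affects at most four points of $A\cup B$, and so changes either quantity by at most $4$.
By \cref{lem:mcd}, each inequality fails with probability $\exp(-\Omega(F^{1/3}))$.
Only pairs of parts in a common window matter, and each cell has $O(1)$ parts.
Hence each failure event shares draws with $O(1)$ others, and \cref{lem:mt} applies.
\end{proof}

\begin{lemma}[mixing]\label{lem:mix}
Given matchings $M_1,\dots,M_L$, one can find in polynomial time a matching $M\subseteq\bigcup_iM_i$ with
$M(A,B)\ge\frac1L\sum_iM_i(A,B)-O(L\sqrt F)$ for all parts $A,B$.
\end{lemma}

\begin{proof}
By induction on $L$, it is enough to merge two matchings $M'$ and $M''$ with weights $\theta$ and $1-\theta$ and error $O(\sqrt F)$.
Label each of their pairs with its two parts.
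A label occurs at most $2F$ times.
Cut every path and cycle of the symmetric difference into blocks of $t=\lceil\sqrt F\rceil$ consecutive pairs, leaving fewer than $t$ pairs over.
Selecting a fraction $1/t$ of each pair in each block uses each label at most $2F/t$ times.
By integrality of flows we can select one pair per block so that each label is used at most $\lceil2F/t\rceil$ times.

Delete the selected pairs.
The remaining components have at most $3t$ pairs each.
Keep $M'\cap M''$, and in each component $C$ keep the pairs of $M'$ if $\xi_C=1$ and those of $M''$ if $\xi_C=0$.
Every such choice gives a matching.
The label counts are affine in $\xi$, and the column of each $\xi_C$ has $L_1$ norm at most $3t$.
Now round the vector $(\theta,\dots,\theta)$ with \cref{lem:bf}.
\end{proof}

\begin{lemma}\label{lem:matching}
One can find in polynomial time a matching $M$ on $R$ with $M(A,B)\ge d(A,B)-o(F)$ for all parts $A,B$.
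\end{lemma}

\begin{proof}
In case (ii), $R=P$ and $z$ is the average of $N$ matchings, one for each tiling, so \cref{lem:mix} suffices.

In case (i), let $t=\lceil F^{1/4}\rceil$ and round $tz_R$ with \cref{lem:bf}, using one row for each point and one for each pair of parts.
This gives a multigraph on $R$ with degrees at most $t+6$ and at least $tz_R(A,B)-6$ pairs between $A$ and $B$.
By Shannon's theorem~\cite{Shannon49}, it splits in polynomial time into $L=\lfloor3(t+6)/2\rfloor$ matchings.
\Cref{lem:mix,lem:sample} and \eqref{eq:cap} give
\[
  M(A,B)\ge\tfrac23z_R(A,B)-O(F^{3/4})\ge\tfrac16z(A,B)-o(F)\ge d(A,B)-o(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{lem:round}]
A window uses at most $r+F/N$ colors for its draws and templates.
Windows of one type share their colors, for a total of $\kappa(1+\ln(1/q))F+O(1)$.

It remains to count the colors of the greedy step.
A part $A$ occurs in $O(1)$ distinct templates in each of $N$ windows, so rounding the weights lowers $\capa(A)$ by $O(1)$.
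By \cref{lem:matching}, all but $o(F)$ of the two-part slots containing $A$ are filled.
If a point of $A\cap R$ is left over, then all slots $\{A\}$ are filled too, so the templates color at least $\capa(A)-o(F)$ points of $A\cap R$.
In both cases (i) and (ii) we have $|A\cap R|\le q|A|+o(F)$, so by \eqref{eq:cap} at most $\err(A)+o(F)$ points of $A$ are left.
A cell therefore keeps at most $2\beta F+o(F)\le3\beta F$ points, and \eqref{eq:greedy} colors all leftover points with at most $\varepsilon F$ colors.
\end{proof}

\subsection{Square Windows and Thin Windows}

\begin{proof}[Proof of \cref{thm:frac}]
Take $a=b=10^4/\delta$ and $\varepsilon=10^{-4}$.
An independent set in a window has at most $N$ points, so an optimal fractional coloring of the window is found by a linear program of polynomial size.
Let $F\le\chif$ be the largest of their values.
By \cref{lem:good}, case (i) of \cref{lem:round} applies with $q=19/36$.
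Since $1+\ln(36/19)<1.6391$ and $\kappa<1.0003$, the leading constant is below $1.64$.
\end{proof}

For \cref{thm:clique} we use the strips of~\cite{GrafSW98,GerkeM01}, in which chains have no cycles except digons.

\begin{proof}[Proof of \cref{thm:clique}]
Let $\gamma>0$ be small, and let $\delta$ be much smaller than $\gamma$.
Choose windows of width $a\delta\ge1/\gamma$ and height $b\delta\in[\sqrt3/2-2\gamma,\ \sqrt3/2-\gamma]$.
The $x$-coordinates of two non-adjacent points in a window differ by more than
\[
  \sqrt{1-(\sqrt3/2-\gamma)^2}\ \ge\ \tfrac12+\gamma .
\]
So non-adjacency, oriented from left to right, is transitive.
By Dilworth's theorem, a bipartite matching computation colors each window with at most $\omega$ colors.
Let $F\le\omega$ be the largest number used.

Order the positions of a chain in a window by the $x$-coordinates of $I_1$.
Positions that are not consecutive are more than $1+2\gamma-O(\delta)$ apart, so no arc joins them.
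Hence all directed cycles are digons, and by \cref{lem:digons} the set of all positions is admissible.
Case (ii) of \cref{lem:round} gives $(\kappa+\varepsilon/2)\,\omega+K$ colors, and $\kappa$ tends to $1+2/\sqrt3$ as $\gamma\to0$.
\end{proof}

\section{A 1.72-Approximation Algorithm}\label{sec:absolute}

To prove \cref{thm:main} it remains to treat unit disk graphs of bounded clique number.
In a vertical slab of bounded width, dynamic programming colors such a graph optimally in polynomial time~\cite[Section~4]{FonsecaD26}.
Following~\cite[Section~6]{FonsecaD26}, we pass from the coloring of one slab to that of the next by repeatedly freeing a color.
The sweep frees one of five colors in a bipartite graph.
The next lemma frees one of four.

\begin{lemma}\label{lem:bipartite}
Given a bipartite unit disk graph, a proper coloring of it with colors $1,2,3,4$, and $t\in\R$, one can compute in polynomial time a proper coloring with the same colors that agrees with the given one on $x<t$ and avoids color $4$ on $x\ge t+52$.
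\end{lemma}

\begin{proof}
Let $c(v)=3$ if $x_v<t+52$ and $c(v)=2$ otherwise.
For a set $S$ of points, let $c(S)=\sum_{v\in S}c(v)$ and let $e(S)$ be the number of edges inside $S$.
Let $\Lambda_0$ consist of the points with $x<t$.
Among the sets $\Lambda\supseteq\Lambda_0$ that maximize $e(\Lambda)-c(\Lambda)$, take a minimal one; a minimum cut finds it.
Then
\begin{align}
  e(\Lambda\cup S)-e(\Lambda)&\le c(S)&&\text{if } S\cap\Lambda=\emptyset,\label{eq:out}\\
  e(\Lambda)-e(\Lambda\setminus S)&>c(S)&&\text{if }\emptyset\ne S\subseteq\Lambda\setminus\Lambda_0.\label{eq:in}
\end{align}

We first show that $\Lambda$ lies in $x<t+25$.
Suppose that some $v\in\Lambda$ has $t+25\le x_v\le t+26$, and let $S_j$ be the set of points of $\Lambda$ within distance $j$ of $v$.
For $0\le j\le24$, \eqref{eq:in} and \cref{lem:planar} give $3|S_j|<e(S_{j+1})<2|S_{j+1}|$.
Hence $|S_{25}|>1.5^{25}>25000$.
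But $S_{25}$ is the union of two independent sets in a disk of radius $25$, so comparing areas gives $|S_{25}|\le2\cdot51^2$.
So there is no such $v$.
The set $S$ of points of $\Lambda$ with $x>t+26$ thus has no edge to $\Lambda\setminus S$.
Since $e(S)\le2|S|\le c(S)$, it is empty by \eqref{eq:in}.

Keep the colors on $\Lambda$.
By \eqref{eq:out} and Hall's theorem, every edge not inside $\Lambda$ can be assigned to an endpoint outside $\Lambda$ so that each $v$ receives at most $c(v)$ edges.
Direct each edge away from the endpoint that receives it.
For $v\notin\Lambda$, remove from the list $\{1,\dots,c(v)+1\}$ the colors of its neighbors in $\Lambda$.
The remaining list is longer than the number of out-neighbors of $v$ outside $\Lambda$.
A bipartite digraph can be colored from such lists in polynomial time, by repeatedly giving one color to a kernel of the uncolored vertices that list it (see~\cite{AlonT92}).
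No list on $x\ge t+52$ contains color $4$.
\end{proof}

Let $h(1)=1$, $h(4)=6$, and $h(k)=2k-\lfloor(k+1)/3\rfloor$ for all other $k$.
Apart from the value $h(4)$, the next lemma is contained in the remark of~\cite[Section~6]{FonsecaD26} mentioned in the introduction.

\begin{lemma}[stitching]\label{lem:stitch}
For fixed $C$, a unit disk graph with $\omega\le C$ can be colored in polynomial time with $h(k)$ colors, for some $k\le\chi$.
\end{lemma}

\begin{proof}
Let $W$ be a large constant depending on $C$.
Color each slab $iW\le x<(i+2)W$ optimally, and let $k\le\chi\le3C$ be the largest number of colors used.
If $k=1$ there are no edges, so let $k\ge2$.

We treat the strips $iW\le x<(i+1)W$ from left to right.
Each carries a $k$-coloring $\sigma$ from the slab that ends with it and a $k$-coloring $\tau$ from the slab that begins with it.
It suffices to color the strip with $h(k)$ colors so that it agrees with $\sigma$ within distance $1$ of its left side and, after renaming the colors of $\tau$, with $\tau$ within distance $1$ of its right side.

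Start from $\sigma$ and a cut $t=iW+1$.
Some classes of $\tau$ will be \emph{finished}, and each finished class has its own \emph{reserved} color.
We keep the coloring proper, and we maintain that on $x\ge t$ a reserved color appears exactly on its class.
There are two kinds of steps, each followed by increasing $t$ by $1$.
\begin{itemize}
\item \emph{Finish.}
If an unreserved color is absent from $x\ge t$, reserve it for an unfinished class and give it to the points of that class with $x\ge t+1$.
\item \emph{Sweep.}
If $\ell\ge1$ classes are unfinished and at least $3\ell-1$ colors are unreserved, choose $3\ell-2$ of these colors.
Use them to recolor the unfinished points with $x\ge t+1$ in lexicographic order, each avoiding the colors of its earlier neighbors.
The unfinished points have clique number at most $\ell$, so each has at most $3(\ell-1)$ earlier unfinished neighbors, and a color is available.
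Afterwards an unreserved color is absent beyond the cut.
\end{itemize}
Initially $h(k)-k$ colors are absent, and we finish that many classes.
This leaves $k$ unreserved colors and $\ell=2k-h(k)$ unfinished classes.
If $k\ne4$, then $k\ge3\ell-1$.
Sweeping and then finishing a class lowers both numbers by $1$ and preserves this inequality, so we can finish all classes.

If $k=4$, the unfinished points with $x\ge t$ form a bipartite graph colored with the four unreserved colors.
\Cref{lem:bipartite}, applied at $t+1$, frees one color on $x\ge t+53$.
We move the cut there and finish a class.
One class and three unreserved colors remain, and we continue as before.
In all cases the cut moves by $O(k)$ in total, so it stays inside the strip.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $K$ be as in \cref{thm:frac}, and let $t$ be the largest number of points in a cell, so that $t\le\omega\le C_\delta t$.
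If $t\ge40K$, then \cref{thm:frac} gives at most $1.665\,\chi<\frac53\chi$ colors.
Otherwise \cref{lem:stitch} gives $h(k)$ colors with $k\le\chi$.
We have $h(k)\le(5k+1)/3$, which is at most $12k/7$ for $k\ge7$.
For $k=1,\dots,6$ the values of $h$ are $1,3,5,6,8,10$, all at most $5k/3$.
\end{proof}

\section{An Asymptotic 1.29-Approximation for Unit Square Graphs}\label{sec:squares}

Chains of unit square graphs have no short cycles, which improves $q$.

\begin{lemma}\label{lem:girth}
The digraph of a chain of a unit square graph has no directed cycle of length $2$ or $3$.
Consequently, the chain is $(3/4,\,0)$-good.
\end{lemma}

\begin{proof}
Suppose that there is such a cycle.
For each $I_i$ and each two positions of the cycle, record one coordinate in which their points in $I_i$ differ by more than $1$.
There are at most $8$ possible records and $m\ge9$, so some $I_i$ and $I_j$ with $i<j$ have the same record.

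Consider an arc $u\to v$ of the cycle, and suppose that its recorded coordinate is $x$ and that $v$ lies to the right of $u$.
Then $x(v_i)-x(u_i)>1$ and $x(v_j)-x(u_j)>1$, while $x(v_j)-x(u_i)\le1$.
Hence $x(v_j)<x(v_i)$ and $x(u_j)<x(u_i)$.
In general, from $I_i$ to $I_j$ both ends of an arc move against the arc in its recorded coordinate.
So consecutive arcs with the same recorded coordinate point the same way in that coordinate.
This rules out a digon.
In a triangle, two consecutive arcs have the same recorded coordinate.
Their outer ends then differ by more than $2$ in $I_i$ and cannot be joined by the third arc.

Now orient $G[I_1\cup I_2]$ as in the proof of \cref{lem:good}.
Give the position arcs length $1/4$ and the other arcs length $0$.
By \cref{lem:planar,lem:ly}, there is a random acyclic set of positions that contains each one with probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of \cref{thm:squares}]
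Since $1+\ln(4/3)<1.2877$, the proof of \cref{thm:frac} with $q=3/4$ gives $1.29\,\chif+K$ colors.
This is at most $\frac32\chi$ if some cell has at least $5K$ points.
Otherwise $\omega$ is bounded, and for that case~\cite[Section~6]{FonsecaD26} gives a polynomial-time algorithm with $\lceil3\chi/2\rceil$ colors.
\end{proof}

\section{A Lower Bound on the Integrality Gap}\label{sec:gap}

We embed many copies of a tripartite graph that has a fractional triangle decomposition but no integral one.
It encodes a $6\times4\times3$ transportation problem with real but no integer solutions, a kind of example that goes back to Vlach~\cite{Vlach86} (see also~\cite{DeLoeraO06}).

\begin{proof}[Proof of \cref{thm:gap}]
Let $X_0$, $X_1$, and $X_2$ be the sets of vertices, edges, and $4$-cycles of $K_4$, with indices modulo $3$.
The digraph $\Gamma$ has an arc from each element of $X_i$ to each incident element of $X_{i+1}$.
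There are $12$ arcs for each $i$, every node has equal in- and out-degree, and every arc lies in exactly two triangles.

The arcs of $\Gamma$ cannot be partitioned into triangles.
Such a partition would match the edges of each $4$-cycle to distinct endpoints, and thereby orient the cycle.
It would also make the two cycles through any edge orient it oppositely.
By symmetry, let the cycle $1234$ contain $1\to2$ and $3\to4$.
Then the cycle $1243$ must run $2\to1\to3\to4$, and both cycles contain $3\to4$.

Take $t$ copies of $\Gamma$, and number their nodes with distinct integers so that the copies occupy disjoint intervals.
Let $p_0p_1p_2$ be an equilateral triangle of side $1$, let $e_i=p_{i+1}-p_i$, and let $\gamma>0$ be sufficiently small in terms of $t$.
Represent an arc $(a,b)$ from $X_i$ to $X_{i+1}$ by the point $p_i+\gamma\xi$, where $\langle\xi,e_{i-1}\rangle=a+\frac12$ and $\langle\xi,e_i\rangle=b$.
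The points near each $p_i$ form a clique of size $12t$.
The squared distance between an arc $(a,b)$ near $p_i$ and an arc $(a',b')$ near $p_{i+1}$ is
\[
  1+2\gamma\bigl(a'+\tfrac12-b\bigr)+O_t(\gamma^2),
\]
so they are non-adjacent exactly when $b\le a'$.
In particular the triangles of $\Gamma$ are independent sets.
Giving each of them weight $1/2$ shows that $\omega=\chif=12t$.

An independent triple satisfies three such inequalities in cyclic order, so its arcs belong to one copy.
Suppose that a copy is partitioned into $12$ independent triples.
Because in- and out-degrees agree, the $36$ inequalities sum to an equality.
All of them are then tight, and the triples are triangles, which is impossible.
So a coloring has at most $11t$ classes of size $3$, and its other classes have size at most $2$.
It therefore uses at least $11t+(36t-33t)/2=25t/2$ colors.
\end{proof}

\end{document}
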